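\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,esint,lmodern,geometry}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{{\mathbb{S}^{N-1}}}
\newcommand{\mcA}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the minimality of Ginzburg--Landau vortex solutions among gradient fields in dimension $N\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Ignat, Nahon and Nguyen on the minimality and uniqueness of vortex solutions among gradient fields in the unit ball $B^N$, $N\geq 4$. The Aviles--Giga model, the $\mathbb{S}^N$-valued model and the extended model are treated together, for all convex potentials and all values of the parameters. The proof splits the Dirichlet energy of a gradient field $V$ into its radial and tangential parts. The radial part absorbs the potential term up to an error $2\int |V|^2/|x|^2$. The tangential part pays for this error, by an elementary pointwise bound on the Hessian.
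\end{abstract}

\tableofcontents

\section{Introduction}

Let $B^N\subset\R^N$ be the unit ball, and write $r=|x|$, $\theta=x/r$. Throughout the paper,
\[
W:(-\infty,1]\to[0,\infty)\quad\text{and}\quad \tilde W:[0,\infty)\to[0,\infty)
\]
are convex $C^2$ functions with $W(0)=\tilde W(0)=0$. In particular $W'(0)=0$ and $\tilde W'\geq 0$. For $\eps>0$, the Ginzburg--Landau energy
\[
E^{GL}_\eps[U]=\int_{B^N}\Big[\frac12|\nabla U|^2+\frac{1}{2\eps^2}W(1-|U|^2)\Big]\,dx
\]
is defined on $\mcA^{GL}=\{U\in H^1(B^N,\R^N): U(x)=x\text{ on }\partial B^N\}$. Its \emph{vortex solution} is the critical point $U_\eps=f_\eps(r)\theta$, where $f_\eps$ is the unique solution of
\[
-\Delta f_\eps+\frac{N-1}{r^2}f_\eps=\frac1{\eps^2}W'(1-f_\eps^2)f_\eps\ \text{ in }(0,1),\qquad f_\eps(0)=0,\quad f_\eps(1)=1.
\]
Here and below, $\Delta h=h''+\frac{N-1}{r}h'$ for a function $h=h(r)$.

Bethuel, Brezis and H\'elein \cite{BBH} and Brezis \cite{Brezis} asked whether $U_\eps$ minimizes $E_\eps^{GL}$. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ18,INSZ20} proved that it does when $N\geq7$. Ignat, Nahon and Nguyen \cite{INN} reached $N\geq4$ for competitors that are gradient fields, and obtained the corresponding results for two models with an additional component.

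For $W(t)=t^2/2$, the question without the gradient constraint was recently settled by Chen, Liu, Wei and Yang \cite{CLWY} for $N=2$ and by Ignat and Nguyen \cite{IN26} for all $N\geq 2$. Their proofs rely on the minimality of the entire vortex in $\R^N$ and on delicate estimates for its profile. They contain Theorem \ref{thm:AG} below for that potential, but their statements do not include general $W$ or the other two models.

The purpose of this paper is to give a simpler proof of the three minimality theorems of \cite{INN}, which we now state.

\subsection{The Aviles--Giga model}

This model is the restriction of $E_\eps^{GL}$ to gradient fields. The vortex solution is admissible, being the gradient of $\int_0^r f_\eps(s)\,ds$.

\begin{theorem}[{\cite[Theorem 1]{INN}}]\label{thm:AG}
Let $N\geq4$ and $\eps>0$. Then $U_\eps$ is the unique minimizer of $E_\eps^{GL}$ in $\{U=\nabla u\in\mcA^{GL}\}$.
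\end{theorem}

\subsection{The $\mathbb{S}^N$-valued Ginzburg--Landau model}

For $\eta>0$, the micromagnetic energy and its admissible set are
\begin{gather*}
E^{MM}_\eta[M]=\int_{B^N}\Big[\frac12|\nabla M|^2+\frac1{2\eta^2}\tilde W(M_{N+1}^2)\Big]\,dx,\\
\mcA^{MM}=\{M=(\nabla m,M_{N+1})\in H^1(B^N,\mathbb{S}^N): M(x)=(x,0)\text{ on }\partial B^N\}.
\end{gather*}
The profiles of a radially symmetric critical point $(f(r)\theta,g(r))$ satisfy $f^2+g^2=1$ and
\begin{equation}\label{eq:ODE}
-\Delta f+\frac{N-1}{r^2}f=qf,\qquad -\Delta g=(q-\tilde q)g,\qquad f(1)=1,\quad g(1)=0,
\end{equation}
with the coefficients
\begin{equation}\label{eq:qMM}
\tilde q=\frac1{\eta^2}\tilde W'(g^2),\qquad q=(f')^2+(g')^2+\frac{N-1}{r^2}f^2+\tilde q\,g^2 .
\end{equation}
A solution is called \emph{escaping} if $g>0$ in $(0,1)$. When $2\leq N\leq6$ there is exactly one escaping solution \cite[Theorem 2.6]{IN24}, and we set $M_\eta^\pm=(f\theta,\pm g)$.

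\begin{theorem}[{\cite[Theorem 2]{INN}}]\label{thm:MM}
Let $4\leq N\leq 6$ and $\eta>0$. Then the minimizers of $E_\eta^{MM}$ in $\mcA^{MM}$ are exactly $M_\eta^+$ and $M_\eta^-$.
\end{theorem}

\subsection{The extended model}

The main result of \cite{INN} concerns, for $\eps,\eta>0$,
\begin{gather*}
E_{\eps,\eta}[U]=\int_{B^N}\Big[\frac12|\nabla U|^2+\frac1{2\eps^2}W(1-|U|^2)+\frac1{2\eta^2}\tilde W(U_{N+1}^2)\Big]\,dx,\\
\mcA=\{U=(\nabla u,U_{N+1})\in H^1(B^N,\R^{N+1}): U(x)=(x,0)\text{ on }\partial B^N\}.
\end{gather*}
The radially symmetric critical points again solve \eqref{eq:ODE}, now with
\begin{equation}\label{eq:qext}
\tilde q=\frac1{\eta^2}\tilde W'(g^2),\qquad q=\frac1{\eps^2}W'(1-f^2-g^2).
\end{equation}
One of them is the \emph{non-escaping} solution $\bar U_\eps=(U_\eps,0)$. Depending on the parameters, there is either no escaping solution or exactly one \cite[Theorem 2.4]{IN24}. In the second case we set $U_{\eps,\eta}^\pm=(f\theta,\pm g)$.

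\begin{theorem}[{\cite[Theorem 3]{INN}}]\label{thm:ext}
Let $N\geq4$ and $\eps,\eta>0$.
\begin{itemize}
\item If the escaping solution exists, then the minimizers of $E_{\eps,\eta}$ in $\mcA$ are exactly $U_{\eps,\eta}^+$ and $U_{\eps,\eta}^-$.
\item If it does not, then $\bar U_\eps$ is the unique minimizer of $E_{\eps,\eta}$ in $\mcA$.
\end{itemize}
In particular, every minimizer is radially symmetric.
\end{theorem}

Theorems \ref{thm:AG} and \ref{thm:ext} are stated in \cite{INN} for $4\leq N\leq 6$, since higher dimensions are covered by \cite{INSZ18,INSZ20}. The proof below is the same for all $N\geq4$.

\subsection{Ideas of the proofs}

We start, as do \cite{INSZ18,INSZ20,INN}, from the convexity of the potentials. It reduces minimality to the inequality $\int q|V|^2\leq\int|\nabla V|^2$ for gradient fields $V\in H_0^1(B^N,\R^N)$. We prove this by inserting an intermediate quantity:
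\begin{equation}\label{eq:chain}
\int_{B^N}q|V|^2\,dx\ \leq\ \int_{B^N}\Big[|\partial_rV|^2+\frac{2}{r^2}|V|^2\Big]\,dx\ \leq\ \int_{B^N}|\nabla V|^2\,dx .
\end{equation}
The first inequality holds for every vector field, because $f/r$ is a positive supersolution of $-\Delta+2/r^2-q$. The second involves neither the potentials nor the vortex. It follows from the symmetry of the matrix $\nabla V$, the Cauchy--Schwarz inequality for the trace of its tangential block, and the Poincar\'e inequality on $\SN$.

For comparison, the first proof in \cite{INN} expands the perturbation in spherical harmonics, splits each mode into three terms, and estimates these by four Hardy decompositions and a Hardy inequality. It then obtains uniqueness from the classification of radial minimizers, and Theorem \ref{thm:MM} from a limit $\eps\to0$. The second proof there, by symmetrization, requires $N\geq5$. None of these steps is needed here. What we take from the earlier literature on vortices is the list of properties of the radial profiles at the start of Section \ref{sec:proof}, all of which are also used in \cite{INN}.

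Several ingredients are borrowed. Lemma \ref{lem:convex} is the convexity argument of \cite{INSZ18,INSZ20,INN}. Lemma \ref{lem:ray} is the classical supersolution method, called Hardy decomposition in \cite{INSZ15}. For $N=4$, our weight $f/r$ is the product of the two weights used in \cite{INN}. The second inequality in \eqref{eq:chain} is of Hardy--Rellich type, and it can also be checked mode by mode from the expansions in \cite{TZ,GM,Cazacu,INN}. Bounding a matrix from below by its trace is familiar from Bochner-type arguments and from Lin's proof \cite{Lin} of the minimality of $x/|x|$. The simplification comes from the splitting \eqref{eq:chain}, the direct proof of its second half, and a direct treatment of the equality case.

\section{Proof of main results}\label{sec:proof}

We fix $N\geq4$ and use one notation for the three models. Let $E$ be the energy under consideration and $\Phi=(f\theta,g)$ the candidate minimizer:
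\begin{itemize}
\item in the extended model, $\Phi=U_{\eps,\eta}^+$ if the escaping solution exists and $\Phi=\bar U_\eps$ otherwise, with $q,\tilde q$ given by \eqref{eq:qext};
\item in the $\mathbb{S}^N$-valued model, $\Phi=M_\eta^+$, with $q,\tilde q$ given by \eqref{eq:qMM};
\item in the Aviles--Giga model, where we identify $\nabla u$ with $(\nabla u,0)$, $\Phi=\bar U_\eps$, with $q$ given by \eqref{eq:qext} and $\tilde q=0$.
\end{itemize}
In each case \eqref{eq:ODE} holds. For $V\in H_0^1(B^N,\R^N)$ and $p\in H_0^1(B^N)$, let
\[
F[V]=\int_{B^N}\big[|\nabla V|^2-q|V|^2\big]\,dx,\qquad Q[p]=\int_{B^N}\big[|\nabla p|^2+(\tilde q-q)p^2\big]\,dx .
\]
We quote two facts from Ignat and Nguyen \cite[Theorems 2.1, 2.4, 2.6 and Lemma 2.3]{IN24}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The functions $f/r$ and $g$ belong to $C^2([0,1])$, and $f>0$, $f'\geq0$, $f^2+g^2\leq1$ in $(0,1)$. In particular $q,\tilde q\in C^1([0,1])$.
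\item\label{P2} If the extended model has no escaping solution, then the first Dirichlet eigenvalue of $-\Delta-\eps^{-2}W'(1-f_\eps^2)+\eta^{-2}\tilde W'(0)$ in $B^N$ is non-negative, that is, $Q\geq0$.
\end{enumerate}
The inequality $f'\geq0$ is proved in \cite{IN24} by moving planes. Appendix \ref{app} gives an elementary proof for the interested reader.

\subsection{Reduction to two quadratic forms}

Every admissible map can be written as $U=\Phi+(\nabla v,p)$ with $p\in H_0^1(B^N)$ and $v\in H_0^2(B^N)$. Indeed, $\nabla v$ vanishes on $\partial B^N$, so $v$ is constant there, and we take this constant to be zero.

\begin{lemma}\label{lem:convex}
In each model, every admissible $U=\Phi+(\nabla v,p)$ satisfies
\begin{equation}\label{eq:lower}
E[U]-E[\Phi]\geq\frac12F[\nabla v]+\frac12Q[p].
\end{equation}
In the extended model, equality implies that $W$ is affine between $1-|\Phi(x)|^2$ and $1-|U(x)|^2$ for a.e.\ $x\in B^N$.
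\end{lemma}

\begin{proof}
By \eqref{eq:ODE}, $-\Delta\Phi=q\Phi-\tilde qg\,e_{N+1}$ away from the origin. Since $C_c^\infty(B^N\setminus\{0\})$ is dense in $H_0^1(B^N)$, we may test this equation with $U-\Phi$. This gives
\[
\int_{B^N}\big[|\nabla U|^2-|\nabla\Phi|^2\big]\,dx=F[\nabla v]+Q[p]+\int_{B^N}\big[q(|U|^2-|\Phi|^2)-\tilde q(U_{N+1}^2-g^2)\big]\,dx.
\]
In the extended model, add to this the integrals of the convexity inequalities
\begin{align}
\eps^{-2}\big[W(1-|U|^2)-W(1-|\Phi|^2)\big]&\geq-q(|U|^2-|\Phi|^2),\label{eq:convW}\\
\eta^{-2}\big[\tilde W(U_{N+1}^2)-\tilde W(g^2)\big]&\geq\tilde q(U_{N+1}^2-g^2).\label{eq:convWt}
\end{align}
We obtain \eqref{eq:lower}. Equality forces equality a.e.\ in \eqref{eq:convW}, which is the last assertion. In the $\mathbb{S}^N$-valued model $|U|=|\Phi|$, so we add only \eqref{eq:convWt}. In the Aviles--Giga model $\tilde q=0$, so we add only \eqref{eq:convW}.
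\end{proof}

\begin{lemma}\label{lem:ray}
Let $h\in C^2((0,1))$ be positive and satisfy $-\Delta h\geq c\,h$, where $r^2c(r)$ is continuous and bounded. Then
\[
\int_{B^N}c\,w^2\,dx\leq\int_{B^N}(\partial_rw)^2\,dx\quad\text{for all }w\in H_0^1(B^N).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H_0^1(B^N)$ by Hardy's inequality, so we may assume that $w\in C_c^\infty(B^N\setminus\{0\})$. Then
\[
0\leq\int_{B^N}\Big(\partial_rw-\frac{h'}hw\Big)^2dx=\int_{B^N}\Big[(\partial_rw)^2-h'\,\partial_r\Big(\frac{w^2}h\Big)\Big]dx=\int_{B^N}\Big[(\partial_rw)^2+\frac{\Delta h}{h}w^2\Big]dx,
\]
and $\Delta h/h\leq -c$.
\end{proof}

When $\Phi$ is escaping, Lemma \ref{lem:ray} with $h=g$ and $c=q-\tilde q$ shows that $Q\geq0$. Together with \ref{P2}, this gives
\begin{equation}\label{eq:Q}
Q\geq0\quad\text{in the extended and $\mathbb{S}^N$-valued models.}
\end{equation}

The sign of $F$ will follow from the next inequality, proved in Section \ref{sec:hess}. We write $\nabla_\SN$ and $\Delta_\SN$ for the gradient and Laplacian in the variable $\theta$, so that $\nabla v=(\partial_rv)\theta+\frac1r\nabla_\SN v$.

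\begin{proposition}\label{pro:hess}
For every $v\in H_0^2(B^N)$,
\[
\int_{B^N}\big[|\nabla^2v|^2-|\partial_r\nabla v|^2\big]\,dx\geq\int_{B^N}\Big[\frac{N-1}{r^2}(\partial_rv)^2+\frac{2(N-3)}{r^4}|\nabla_\SN v|^2\Big]\,dx .
\]
\end{proposition}

\begin{lemma}\label{lem:F}
In each model, $F[\nabla v]>0$ for all $v\in H_0^2(B^N)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $h=f/r$. By \eqref{eq:ODE} and $f'\geq0$,
\[
-\Delta h=-\frac{\Delta f}{r}+\frac{2f'}{r^2}+\frac{N-3}{r^3}f=\Big(q-\frac2{r^2}\Big)h+\frac{2f'}{r^2}\geq\Big(q-\frac2{r^2}\Big)h .
\]
Lemma \ref{lem:ray}, applied to each Cartesian component of $\nabla v$, gives the first inequality in \eqref{eq:chain}. Hence, by Proposition \ref{pro:hess},
\begin{align*}
F[\nabla v]&\geq\int_{B^N}\Big[|\nabla^2v|^2-|\partial_r\nabla v|^2-\frac2{r^2}|\nabla v|^2\Big]dx\\
&\geq\int_{B^N}\Big[\frac{N-3}{r^2}(\partial_rv)^2+\frac{2(N-4)}{r^4}|\nabla_\SN v|^2\Big]dx .
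\end{align*}
As $N\geq4$, the last integral is positive unless $\partial_rv=0$. In that case $v=0$, because $v$ vanishes on $\partial B^N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

\begin{proof}
By \eqref{eq:lower}, \eqref{eq:Q} and Lemma \ref{lem:F}, $\Phi$ is a minimizer. So is $(f\theta,-g)$, which has the same energy.

Let $U=\Phi+(\nabla v,p)$ be any minimizer. Then $v=0$, $Q[p]=0$, and equality holds in \eqref{eq:lower}. It remains to show that $U_{N+1}=g$ or $U_{N+1}=-g$.

Since $Q\geq0$, the function $p$ lies in the kernel $K$ of $-\Delta+\tilde q-q$ on $H_0^1(B^N)$. So does $g$, by \eqref{eq:ODE}, and hence so does $U_{N+1}=g+p$. If $K=\{0\}$, we are done. Otherwise $0$ is the first eigenvalue, so $K$ is spanned by a function $\psi>0$. Write $g=\alpha\psi$ and $U_{N+1}=\beta\psi$.

Suppose that $\alpha^2\neq\beta^2$. Then $|U|^2-|\Phi|^2=(\beta^2-\alpha^2)\psi^2$ does not vanish in $B^N$, and Lemma \ref{lem:convex} gives $W''(1-|\Phi|^2)=0$ a.e. Thus $q'=0$, and $q\equiv q(1)=\eps^{-2}W'(0)=0$. As $\tilde q\geq0$, we get $0=Q[\psi]\geq\int_{B^N}|\nabla\psi|^2\,dx>0$, a contradiction. Therefore $\beta=\pm\alpha$.
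\end{proof}

\subsection{Proof of Theorems \ref{thm:AG} and \ref{thm:MM}}

\begin{proof}[Proof of Theorem \ref{thm:AG}]
Here $p=0$, so the result is immediate from \eqref{eq:lower} and Lemma \ref{lem:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
By \eqref{eq:lower}, \eqref{eq:Q} and Lemma \ref{lem:F}, the maps $M_\eta^\pm$ are minimizers, and any minimizer $M=\Phi+(\nabla v,p)$ has $v=0$ and $Q[p]=0$. The kernel $K$ above is now spanned by $g$, so $M=(f\theta,\beta g)$ for some $\beta\in\R$. The constraint $|M|=1$ gives $\beta=\pm1$.
\end{proof}

\section{An inequality for the Hessian}\label{sec:hess}

The first non-zero eigenvalue of $-\Delta_\SN$ is $N-1$. We use this Poincar\'e inequality in the form
\begin{equation}\label{eq:gap}
\int_\SN(\Delta_\SN\varphi)^2\,d\sigma\geq(N-1)\int_\SN|\nabla_\SN\varphi|^2\,d\sigma,\qquad\varphi\in C^\infty(\SN).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:hess}]
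By density and Hardy's inequality for $\nabla v$, we may assume that $v\in C_c^\infty(B^N)$. Set
\[
\tau=\nabla_\SN v,\qquad m(r)=\int_\SN|\tau(r\theta)|^2\,d\sigma .
\]
At a point $x\neq0$, let $(H_{ij})$ be the matrix of $\nabla^2v$ in an orthonormal basis whose first vector is $\theta$. Its first column represents $\partial_r\nabla v=(\partial_r^2v)\theta+\partial_r(\tau/r)$, where the last term is orthogonal to $\theta$. By the symmetry of $H$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:point}
|\nabla^2v|^2-|\partial_r\nabla v|^2=\sum_{j\geq2}H_{1j}^2+\sum_{i,j\geq2}H_{ij}^2\geq\Big|\partial_r\Big(\frac\tau r\Big)\Big|^2+\frac{(\Delta v-\partial_r^2v)^2}{N-1}.
\end{equation}

We integrate the two terms on the right over $\SN$. For the first, we expand the square and drop $|\partial_r\tau|^2/r^2$:
\[
\int_\SN\Big|\frac{\partial_r\tau}r-\frac\tau{r^2}\Big|^2d\sigma\geq\frac m{r^4}-\frac{m'}{r^3}.
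\]
For the second, we expand the square and use \eqref{eq:gap} together with $2\int_\SN\partial_rv\,\Delta_\SN v\,d\sigma=-m'$:
\[
\frac1{N-1}\int_\SN\Big(\frac{N-1}r\partial_rv+\frac{\Delta_\SN v}{r^2}\Big)^2d\sigma\geq\frac{N-1}{r^2}\int_\SN(\partial_rv)^2\,d\sigma+\frac m{r^4}-\frac{m'}{r^3}.
\]
Finally, $m(1)=0$ and $m(r)=O(r^2)$ as $r\to0$, so an integration by parts gives
\[
\int_0^1\Big(\frac m{r^4}-\frac{m'}{r^3}\Big)r^{N-1}\,dr=(N-3)\int_0^1m\,r^{N-5}\,dr=(N-3)\int_{B^N}\frac{|\tau|^2}{r^4}\,dx .
\]
Integrating \eqref{eq:point} over $B^N$ and inserting the last three displays proves the proposition.
\end{proof}

This completes the proof of Theorems \ref{thm:AG}--\ref{thm:ext}.

\begin{remark}
For $N=4$, Proposition \ref{pro:hess} and Hardy's inequality along rays give $\int|\nabla^2v|^2\geq3\int|\nabla v|^2/r^2$. This is the Hardy--Rellich inequality with its sharp constant (see \cite{GM,Cazacu}), so the constant $2$ in the second inequality of \eqref{eq:chain} cannot be increased in that dimension. For $N\in\{2,3\}$, the form $F$ can be negative on gradient fields \cite[Proposition 4]{INN}, and the present method does not apply.
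\end{remark}

\begin{remark}
The inequality behind the second proof in \cite{INN} also follows from Proposition \ref{pro:hess}. The boundary condition entered only through $m(1)=0$, so the proposition holds for all $u\in H^2(B^N)\cap H_0^1(B^N)$. Let $\rho(r)=\big(\fint_\SN|\nabla u(r\theta)|^2\,d\sigma\big)^{1/2}$. By the Cauchy--Schwarz inequality, $(\rho')^2\leq\fint_\SN|\partial_r\nabla u|^2\,d\sigma$. If $N\geq5$, then $2(N-3)\geq N-1$, and therefore
\[
\int_{B^N}|\nabla(\rho\,\theta)|^2\,dx=\int_{B^N}\Big[(\rho')^2+\frac{N-1}{r^2}\rho^2\Big]\,dx\leq\int_{B^N}|\nabla^2u|^2\,dx .
\]
\end{remark}

\appendix
\section{The monotonicity of the radial profile}\label{app}

We deduce $f'\geq0$ from the other assertions in \ref{P1}, in all three models, by the standard device of testing the differentiated equations. By \eqref{eq:ODE},
\begin{align*}
-\Delta f'+\Big(\frac{2(N-1)}{r^2}-q\Big)f'&=q'f+\frac{2(N-1)}{r^3}f,\\
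-\Delta g'+\Big(\frac{N-1}{r^2}+\tilde q-q\Big)g'&=q'g-\tilde q'g .
\end{align*}
The functions $a=\min(f',0)$ and $b=\max(g',0)$ are Lipschitz on $[0,1]$. They vanish at $r=1$, since $f\leq f(1)$ and $g\geq g(1)$. Multiply the two equations by $a$ and $b$ respectively, add them, and integrate over $B^N$. On the left, apply Lemma \ref{lem:ray} to $a$ with $h=f$, and to $b$ with $h=g$ (if $g\equiv0$, then $b=0$). This gives
\[
(N-1)\int_{B^N}\frac{a^2+b^2}{r^2}\,dx\leq\int_{B^N}\Big[q'(fa+gb)+\frac{2(N-1)}{r^3}fa-\tilde q'gb\Big]\,dx .
\]
The last two terms on the right are non-positive, because $a\leq0$ and $\tilde W''\geq0$. For the first, note that wherever
\[
fa+gb=\min(ff',0)+\max(gg',0)
\]
is non-zero, $ff'+gg'$ is non-zero and has the same sign. In the $\mathbb{S}^N$-valued model $ff'+gg'=0$, so $fa+gb=0$. In the other two models $q'=-2\eps^{-2}W''(1-f^2-g^2)(ff'+gg')$, so $q'(fa+gb)\leq0$. Hence $a=b=0$, that is, $f'\geq0$ and $g'\leq0$.

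\end{document}
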